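\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\vskip 5pt\noindent{\bf Step~#1. #2.}\ }
\def\er{\mathbb R}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}

\title[Approximation of $W^{2,1}$ homeomorphisms by convolution]{Approximation of planar Sobolev $W^{2,1}$ homeomorphisms by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Hencl proved that a planar $W^{2,1}$ homeomorphism with positive Jacobian can be approximated by diffeomorphisms outside a locally finite family of squares of small total area. We show in one page that the ordinary convolution is such an approximation. We also give a short proof of their smoothing theorem for piecewise quadratic homeomorphisms, with the optimal constant.
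\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with smoothing a Sobolev homeomorphism without losing its injectivity. The question comes from Nonlinear Elasticity, where a deformation of a body $\Omega\subset\er^n$ is described by a mapping $f:\Omega\to\er^n$ with energy $\int_\Omega W(Df)$. Matter should neither interpenetrate nor reverse its orientation, so one works with homeomorphisms satisfying $J_f:=\det Df>0$ a.e. The Ball--Evans problem \cite{B} asks whether a Sobolev homeomorphism is a limit of diffeomorphisms in the Sobolev norm.

We recall what is known for first derivatives. In the plane the answer is positive, by Iwaniec, Kovalev and Onninen \cite{IKO} in $W^{1,p}$ for $1<p<\infty$ and by Hencl and Pratelli \cite{HP} in $W^{1,1}$. Piecewise affine homeomorphisms were smoothed by Mora-Corral and Pratelli \cite{MP} for $n=2$ and by Campbell, D'Onofrio and V\'itek \cite{CDV} for $n=3,4$. A solution of the three-dimensional problem is presented in the recent preprint \cite{O} and its companion. For $n\geq4$ and small $p$ there are counterexamples, see \cite{CHT}.

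Models whose energy also contains $D^2f$ lead to the same question in $W^{2,1}$. Its study was started by Campbell and Hencl \cite{CH}, who obtained a planar approximation outside a set of small measure. They replace $f$ by quadratic finite elements on good triangles, estimate the jumps of the derivative, and smooth the result by explicit constructions at the edges and at the vertices. Later D'Onofrio \cite{D} studied the smoothing step for $C^1$ piecewise quadratic maps on rectangular partitions. Our aim is to prove both theorems of \cite{CH} by simpler means. The main tool is convolution. In general it does not preserve the sign of the Jacobian, even for piecewise affine homeomorphisms (see Seregin and Shilkin \cite{SS}), but it does so in all the places where we use it.

Let $T_1,\dots,T_N\subset\er^2$ be closed triangles with pairwise disjoint interiors and let $\Omega$ be the interior of their union. If $\Omega$ is connected, we call it a \emph{polygonal domain}; its boundary is allowed to touch itself. A mapping $f:\overline\Omega\to\er^2$ is \emph{piecewise smooth} (resp.\ \emph{piecewise quadratic}) if, for some such choice of triangles, each $f|_{T_j}$ is the restriction of a $C^\infty$ mapping (resp.\ of a polynomial of degree at most two). Then $D^2f$ is a measure. Its absolutely continuous part is denoted by $D^2_af$, and its singular part $D^2_sf$ records the jumps of $Df$ across the common sides. We write
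$$
\|f\|_{WBV(\Omega)}=\|f\|_{W^{1,1}(\Omega)}+|D^2f|(\Omega).
$$
By a diffeomorphism on a set we mean the restriction of a $C^\infty$ diffeomorphism defined on an open neighborhood of that set.

The first result is \cite[Theorem 1.1]{CH}, where it is stated for piecewise quadratic $f$ and with an unspecified constant in place of $2$.

\begin{thm}\label{smoothing}
Let $\Omega\subset\er^2$ be a polygonal domain, let $\delta,d>0$ and let $f:\overline\Omega\to\er^2$ be a piecewise smooth homeomorphism with
$$
|D^2_sf|(\Omega)<\delta\quad\text{and}\quad J_f>d\text{ a.e.}
$$
Then for each $\epsilon>0$ there is a $C^\infty$ diffeomorphism $g:\overline\Omega\to\er^2$ with
$$
\|f-g\|_{WBV(\Omega)}<\epsilon+2\delta\quad\text{and}\quad\|f-g\|_{L^\infty(\Omega)}<\epsilon .
$$
\end{thm}

We first make $f$ affine near the vertices and then convolve, so that no two constructions have to be matched. The same outline is used in \cite[Section 2]{O} for piecewise affine maps on open subsets of $\er^3$ and the $W^{1,p}$ norm, and so is the identity \eqref{rankone} below. The use of convex sets of invertible matrices goes back to Clarke \cite{Cl}; see Kondo and Tanaka \cite{KT} for its application to convolution. Treating the modulus and the angle separately at a vertex is an idea from \cite{MP,CH}, and the qualitative theory of such smoothings is due to Munkres \cite{Mu}. Here we factor $f$ exactly into a map that preserves rays and a map that preserves circles. Injectivity then reduces to monotonicity in one variable, even for curved pieces and at the boundary.

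The second result, for $n=k=2$ and $p=1$, is the main theorem \cite[Theorem 1.2]{CH}. The general case has the same proof.

\begin{thm}\label{main}
Let $\Omega\subset\er^n$ be a domain of finite measure, $k\in\mathbb N$ and $1\leq p<\infty$. Let $f\in W^{k,p}(\Omega,\er^n)$ be a homeomorphism with $J_f>0$ a.e.\ and let $\nu>0$. Then there are closed cubes $\{Q_i\}_{i=1}^\infty$, only finitely many of which meet any given compact subset of $\Omega$, and a $C^\infty$ diffeomorphism $g$ on $\Omega':=\Omega\setminus\bigcup_{i}Q_i$ such that
$$
\mathcal L_n\Bigl(\bigcup_{i=1}^\infty Q_i\Bigr)<\nu\quad\text{and}\quad
\|f-g\|_{W^{k,p}(\Omega')}+\|f-g\|_{L^\infty(\Omega')}<\nu .
$$
\end{thm}

As in \cite{HP,CH}, the good cubes are selected by means of Lebesgue points of $Df$. On them we take $g$ to be the convolution of $f$, and we prove that it is injective by comparing two radii of convolution. The proof, in Section~\ref{good}, needs only Subsections~\ref{conv} and~\ref{distant}. In particular it uses neither finite elements nor Theorem~\ref{smoothing}. The piecewise quadratic approximation, which is an intermediate step in \cite{CH}, now comes as a consequence.

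\begin{cor}\label{quadratic}
For $n=k=2$ and $p=1$ the squares in Theorem~\ref{main} can be chosen so that there is also a piecewise quadratic homeomorphism $A:\overline{\Omega'}\to\er^2$, with Jacobian bounded below by a positive constant, such that $\|f-A\|_{WBV(\Omega')}<\nu$.
\end{cor}

Whether the exceptional squares can be dispensed with in $W^{2,1}$ is a further question, raised in \cite{CH}, which we do not address.

\section{Preliminaries}

Vectors, matrices and tensors carry the Euclidean norm, and $B(x,r)$ is the open ball. Constants $C$ may depend on the given mapping and triangles, but not on the small parameters $r$ and $h$. For piecewise smooth $u$ we have
\begin{equation}\label{jump}
|D^2u|(\Omega)=\int_\Omega|D^2_au|+\int_{\Omega\cap\bigcup_j\partial T_j}|Du^+-Du^-|\,d\mathcal H^1,
\end{equation}
where $Du^\pm$ are the one-sided limits of $Du$.

\subsection{Convolution}\label{conv}
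Fix an even function $\rho\in C_c^\infty(B(0,1))$ with $\rho\geq0$ and $\int\rho=1$, and put $C_\rho=\max\rho$. For $f\in W^{1,1}_{\rm loc}(\Omega,\er^n)$ and $0<r<\dist(x,\partial\Omega)$ let
$$
f_r(x)=\int f(x+rz)\rho(z)\,dz .
$$
This is a smooth function of $(r,x)$. On sets compactly contained in $\Omega$ we have $f_r\to f$ as $r\to0$, uniformly if $f$ is continuous and in $W^{k,p}$ if $f\in W^{k,p}$. Since $\int z\rho(z)\,dz=0$, for every matrix $M$ we have
$$
\begin{aligned}
Df_r(x)-M&=\int\bigl(Df(x+rz)-M\bigr)\rho(z)\,dz,\\
\partial_rf_r(x)&=\int\bigl(Df(x+rz)-M\bigr)z\,\rho(z)\,dz .
\end{aligned}
$$
These formulas are clear for smooth $f$ and follow by density in general. Hence
\begin{equation}\label{osc}
\max\bigl\{|Df_r(x)-M|,\ |\partial_rf_r(x)|\bigr\}\leq\frac{C_\rho}{r^n}\int_{B(x,r)}|Df-M| .
\end{equation}

\subsection{Injectivity for distant points}\label{distant}

\begin{lemma}\label{far}
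Let $f$ be continuous and injective on a compact set $X\subset\er^n$, let $g_r\to f$ uniformly on $X$ as $r\to0$ and let $\ell>0$. Then for all small $r$ we have $g_r(x)\neq g_r(y)$ whenever $x,y\in X$ and $|x-y|\geq\ell$.
\end{lemma}

\begin{proof}
Such pairs form a compact set, on which $|f(x)-f(y)|$ has a positive lower bound.
\end{proof}

\section{Approximation around the edges}

In this section and the next one the polygonal domain $\Omega$ and the triangles $T_j$ are fixed. A \emph{vertex} is a vertex of any of them. We call $f:\overline\Omega\to\er^2$ \emph{admissible} if it is injective and each $f|_{T_j}$ is smooth with positive Jacobian on the closed triangle $T_j$.

\begin{lemma}[Edges]\label{edges}
Let $f$ be admissible and affine near each vertex. Then for small $r$ there are diffeomorphisms $g_r$ on $\overline\Omega$ such that $g_r\to f$ uniformly and in $W^{1,1}(\Omega)$, and
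$$
\limsup_{r\to0}|D^2(g_r-f)|(\Omega)\leq2|D^2_sf|(\Omega).
$$
\end{lemma}

\begin{proof}
\step{1}{Definition of $g_r$}
Around each vertex choose an open disc in which $f$ is affine. Let $S$ be the compact set of points outside these discs that belong to more than one triangle. Near a point of $S$ two triangles form the two halves of a disc, so $S\subset\Omega$. Near any other point of $\overline\Omega$ the map $f$ is the restriction of a smooth map. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on an open set $W\supset S$ and put
$$
g_r=f+\zeta\,(f_r-f).
$$
Then $g_r\to f$ uniformly and in $W^{1,1}(\Omega)$. As $g_r=f_r$ on $W$, the map $g_r$ is the restriction of a smooth map near every point of $\overline\Omega$. By a partition of unity it extends smoothly to a neighborhood of $\overline\Omega$.

\step{2}{$g_r$ is a diffeomorphism}
We claim that each $q\in\overline\Omega$ has a neighborhood in $\overline\Omega$ on which $g_r$ is injective and $J_{g_r}>0$ for all small $r$. This is clear for $q\in\partial\Omega$, since $g_r=f$ outside $\supp\zeta$.

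Let $q\in S$ and let $M^\pm$ be the one-sided derivatives of $f$ at $q$. They agree on the direction of the common side. Since the determinant is linear in each column, for $0\leq\tau\leq1$ we get
\begin{equation}\label{rankone}
\det\bigl(\tau M^++(1-\tau)M^-\bigr)=\tau\det M^++(1-\tau)\det M^->0 .
\end{equation}
Thus the segment $[M^-,M^+]$ has a closed convex neighborhood $\mathcal C$ consisting of matrices with positive determinant. Near $q$ we have $Df\in\mathcal C$ a.e., and $Dg_r$ is an average of $Df$. So there is a disc $B$ around $q$ such that $Dg_r(B)\subset\mathcal C$ for all small $r$. For $q\in\Omega\setminus S$ the same holds with $\mathcal C$ a small closed ball around $Df(q)$, because $g_r\to f$ in $C^1$ near $q$. In both cases, for distinct $x,y\in B$,
$$
g_r(x)-g_r(y)=\Bigl(\int_0^1Dg_r\bigl(y+\tau(x-y)\bigr)\,d\tau\Bigr)(x-y)\neq0,
$$
as the matrix in brackets lies in $\mathcal C$. This proves the claim.

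Cover $\overline\Omega$ by finitely many of these neighborhoods and apply Lemma~\ref{far} with $\ell$ a Lebesgue number of the cover. It follows that for small $r$ the map $g_r$ is injective on $\overline\Omega$ and $J_{g_r}>0$ there. Its extension is then injective on a neighborhood of $\overline\Omega$. Indeed, otherwise pairs of distinct points with equal images would accumulate at a single point of $\overline\Omega$, contrary to the inverse function theorem.

\step{3}{Estimate of the second derivative}
The set $\supp\zeta\setminus W$ is a compact subset of $\Omega\setminus S$, so $D^2(g_r-f)\to0$ uniformly on $\Omega\setminus W$. On $W$ we have
$$
D^2(g_r-f)=\bigl((D^2_af)_r-D^2_af\bigr)+(D^2_sf)_r-D^2_sf,
$$
where the subscript $r$ again denotes convolution. The first term tends to $0$ in $L^1(W)$, and each of the other two has total variation at most $|D^2_sf|(\Omega)$.
\end{proof}

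\section{Approximation around the vertices and proof of Theorem \ref{smoothing}}

\begin{lemma}[Vertices]\label{vertices}
Let $f$ be admissible, let $a$ be a vertex and let $\epsilon>0$. Then there is an admissible $F$ which is affine near $a$, equals $f$ outside $B(a,\epsilon)$ and satisfies
$$
\|F-f\|_{L^\infty(\Omega)}+\|F-f\|_{WBV(\Omega)}<\epsilon .
$$
\end{lemma}

\begin{proof}
We identify $\er^2$ with $\mathbb C$ and assume that $a=f(a)=0$. In a small disc $\overline{B(0,t_0)}$ the set $\overline\Omega$ coincides with a cone
$$
\Sigma=\{te^{i\theta}:\ t\geq0,\ \theta\in\Theta\}.
$$
Here $\Theta\subset\er$ is a $2\pi$-periodic union of closed intervals $I$, each of which corresponds to one triangle containing $0$.

\step{1}{Factorization of $f$}
Write $f(te^{i\theta})=t\,u(t,\theta)$. The function $u$ is continuous and does not vanish, and it is smooth on each $[0,t_0]\times I$, because there
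$$
u(t,\theta)=\int_0^1Df(\tau te^{i\theta})e^{i\theta}\,d\tau
$$
with $Df$ the (invertible) derivative on the corresponding triangle. Hence
$$
R(t,\theta):=|f(te^{i\theta})|=t\,|u(t,\theta)|
$$
is smooth on $[0,t_0]\times I$ and $\partial_tR(0,\theta)>0$. After decreasing $t_0$ and multiplying $f$ by a positive constant we may assume that
\begin{equation}\label{radial}
\partial_tR\geq1,\text{ and hence }R\geq t,\text{ on }[0,t_0]\times\Theta .
\end{equation}
As $f$ is injective, there is $c_0>0$ such that $|f|>c_0$ on $\overline\Omega\setminus B(0,t_0)$. By \eqref{radial} the map
$$
P(te^{i\theta})=R(t,\theta)e^{i\theta}
$$
is a homeomorphism of $V:=\{|f|\leq c_0\}$ onto $\Sigma\cap\overline{B(0,c_0)}$. The injective map $H=f\circ P^{-1}$ preserves the modulus, and so
$$
f=H\circ P\text{ on }V,\qquad H(ce^{i\theta})=c\,e^{i\phi(c,\theta)} .
$$
Here $\phi$ is any continuous argument of $u$, expressed in the coordinates $(c,\theta)=(R(t,\theta),\theta)$. By \eqref{radial} and the inverse function theorem it is smooth on each $[0,c_0]\times I$. Away from the origin we have
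\begin{equation}\label{jacobians}
J_P=\frac Rt\,\partial_tR\quad\text{and}\quad J_H=\partial_\theta\phi,
\end{equation}
so $J_f>0$ gives $\partial_\theta\phi>0$ on $(0,c_0]\times I$.

\step{2}{Choice of the argument}
We claim that $\phi$ can be chosen so that for all $c\in(0,c_0]$
\begin{equation}\label{monotone}
\phi(c,\cdot)\text{ is strictly increasing on }\Theta\quad\text{and}\quad\phi(c,\theta+2\pi)=\phi(c,\theta)+2\pi .
\end{equation}
If $\Sigma\cap\partial B(0,c)$ is the whole circle or a single arc, this is immediate from $\partial_\theta\phi>0$ and the injectivity of $H$.

It remains to consider a point where $\partial\Omega$ touches itself, so that there are several arcs. Their images under $H$ are disjoint arcs, whose cyclic order does not depend on $c$ by continuity. If $H$ preserves the cyclic order, we obtain \eqref{monotone} by adding suitable multiples of $2\pi$ to $\phi$ on the components of $\Theta$.

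To see that it does, take $\theta_1<\theta_2<\theta_3<\theta_1+2\pi$ in the interior of $\Theta$. Since $\Omega$ is connected, there is a simple closed polygon $\gamma\subset\Omega\cup\{0\}$ that leaves $0$ along the ray of angle $\theta_1$ and returns along the ray of angle $\theta_3$. Each component of $\Omega\setminus\gamma$ has a boundary point on $\gamma\cap\Omega$, and $f$ is a sense-preserving homeomorphism near that point. Therefore $f$ maps the components on the left of $\gamma$ to the left of the Jordan curve $f(\gamma)$. In particular $H(ce^{i\theta_2})$ lies on the left of $f(\gamma)$ for small $c$. But for small $c$ the curve $f(\gamma)$ meets $\partial B(0,c)$ just twice, going outwards at $H(ce^{i\theta_1})$ and inwards at $H(ce^{i\theta_3})$. So $H(ce^{i\theta_2})$ lies on the anticlockwise arc from the first of these points to the second, as required.

\step{3}{Definition of $F$}
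Fix a smooth nondecreasing $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Let $r\in(0,1)$ be so small that $\overline\Omega\cap B(0,3r)\subset V$, and put
\begin{equation}\label{interpolation}
\begin{aligned}
\tilde R(t,\theta)&=t+\eta(t/r)\bigl(R(t,\theta)-t\bigr),&\qquad \tilde P(te^{i\theta})&=\tilde R(t,\theta)e^{i\theta},\\
\tilde\phi(c,\theta)&=\theta+\eta(c/r)\bigl(\phi(c,\theta)-\theta\bigr),&\tilde H(ce^{i\theta})&=c\,e^{i\tilde\phi(c,\theta)} .
\end{aligned}
\end{equation}
By \eqref{radial} we have $\partial_t\tilde R\geq1$, and $\tilde R=R$ for $t\geq2r$. Hence $\tilde P$ is again a homeomorphism of $V$ onto $\Sigma\cap\overline{B(0,c_0)}$. The function $\tilde\phi(c,\cdot)$ is a convex combination of $\phi(c,\cdot)$ and the identity, so it satisfies \eqref{monotone} and $\partial_\theta\tilde\phi>0$. Thus $\tilde H$ is injective. We define
$$
F=\tilde H\circ\tilde P\text{ on }V\quad\text{and}\quad F=f\text{ on }\overline\Omega\setminus V .
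$$
Then $F(z)=z$ for $|z|\leq r$ and, since $R\geq t$, $F(z)=f(z)$ for $|z|\geq2r$. The map $F$ is injective on $V$, where $|F|\leq c_0$, and on $\overline\Omega\setminus V$, where $|F|>c_0$. It is smooth on each triangle because $\tilde P$ preserves $\theta$. Its Jacobian is positive by \eqref{jacobians} applied to $\tilde P$ and $\tilde H$. So $F$ is admissible.

\step{4}{Estimate of $F-f$}
For $|z|\leq2$ the map $z\mapsto F(rz)/r$ is given by \eqref{interpolation} with $1$, $t|u(rt,\theta)|$ and $\phi(rc,\theta)$ in place of $r$, $R$ and $\phi$. For $\theta$ in each $I$ these functions and their derivatives up to order two are bounded independently of $r$. Therefore
$$
|F|\leq Cr,\quad|DF|\leq C\quad\text{and}\quad|D^2F|\leq C/r\quad\text{on each }T_j\cap B(0,2r).
$$
The same bounds clearly hold for $f$. The disc $B(0,2r)$ has area $4\pi r^2$, and the sides of the triangles have total length at most $Cr$ in it. So \eqref{jump} gives
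$$
\|F-f\|_{L^\infty(\Omega)}+\|F-f\|_{WBV(\Omega)}\leq Cr,
$$
and it suffices to take $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smoothing}]
By continuity the Jacobian of $f|_{T_j}$ is at least $d$ on $T_j$, so $f$ is admissible. We apply Lemma~\ref{vertices} at one vertex after another, in pairwise disjoint discs. We obtain an admissible $F$, affine near every vertex, with
$$
\|F-f\|_{L^\infty(\Omega)}+\|F-f\|_{WBV(\Omega)}<\min\bigl\{\epsilon/2,\ \delta-|D^2_sf|(\Omega)\bigr\}.
$$
In particular $|D^2_sF|(\Omega)<\delta$. Now apply Lemma~\ref{edges} to $F$ and take $g=g_r$ with $r$ small.
\end{proof}

\begin{remark}
The constant $2$ is optimal. If $g_j$ are smooth and $g_j\to f$ uniformly, then $D^2g_j-D^2_af\to D^2_sf$ in distributions. By the lower semicontinuity of the total variation,
$$
|D^2(g_j-f)|(\Omega)=\int_\Omega|D^2g_j-D^2_af|+|D^2_sf|(\Omega)\geq2|D^2_sf|(\Omega)-o(1).
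$$
\end{remark}

\section{Approximation on good squares -- Proof of Theorem \ref{main}}\label{good}

Let $f$ be as in Theorem~\ref{main}. Fix a Borel representative of $Df$ and put
$$
m(a)=\min_{|v|=1}|Df(a)v| .
$$
For $\ell>0$ let $G_\ell$ be the set of all $a\in\Omega$ such that $\dist(a,\partial\Omega)>4\ell$, $J_f(a)>0$ and
\begin{equation}\label{goodpoint}
\frac{C_\rho}{s^n}\int_{B(a,2s)}|Df-Df(a)|\leq\frac{m(a)}4\quad\text{for all }0<s\leq2\ell .
\end{equation}
These sets are measurable, since it is enough to test rational $s$, and they increase as $\ell$ decreases. Their union contains every Lebesgue point of $Df$ at which $J_f>0$, that is, almost every point of $\Omega$.

\begin{lemma}\label{key}
Let $K\subset G_\ell$ be compact. Then for all small $r$ the convolution $f_r$ is a diffeomorphism with positive Jacobian on $U_r:=\bigcup_{a\in K}B(a,r)$.
\end{lemma}

\begin{proof}
If $a\in K$ and $|x-a|<s\leq2\ell$, then $B(x,s)\subset B(a,2s)$. So \eqref{osc} with $M=Df(a)$ and \eqref{goodpoint} give
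\begin{equation}\label{two}
|Df_s(x)-Df(a)|\leq\frac{m(a)}4\quad\text{and}\quad|\partial_sf_s(x)|\leq\frac{m(a)}4 .
\end{equation}
Let $r<\ell$. By the first inequality, for $x\in B(a,r)$ all matrices on the segment from $Df(a)$ to $Df_r(x)$ are invertible. Hence $J_{f_r}>0$ on $U_r$, and it remains to show that $f_r$ is injective there.

Let $x,y\in U_r$ and $0<|x-y|<\ell$. Choose $a,b\in K$ with $x\in B(a,r)$ and $y\in B(b,r)$. By symmetry we may assume that $m(b)\leq m(a)$. We compare $f_r$ with $f_t$, where
$$
t=r+|x-y|<2\ell .
$$
The segment $[x,y]$ lies in $B(a,t)$. Integrating $Df_t$ along it and using the first inequality of \eqref{two}, we get
$$
|f_t(x)-f_t(y)|\geq|Df(a)(x-y)|-\frac{m(a)}4|x-y|\geq\frac{3m(a)}4|x-y| .
$$
Integrating the second inequality of \eqref{two} over $s\in[r,t]$, for the pairs $(x,a)$ and $(y,b)$, we get
$$
|f_t(x)-f_r(x)|+|f_t(y)-f_r(y)|\leq\frac{m(a)+m(b)}4\,(t-r)\leq\frac{m(a)}2|x-y| .
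$$
Therefore $|f_r(x)-f_r(y)|\geq\frac14m(a)|x-y|>0$.

For small $r$ the pairs with $|x-y|\geq\ell$ are covered by Lemma~\ref{far}, applied to the compact set $X=\overline{U_\ell}\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Omega$ has finite measure, there are $\ell>0$ and a nonempty compact set $K\subset G_\ell$ with $\mathcal L_n(\Omega\setminus K)<\nu$. Fix $r<\ell$ so small that Lemma~\ref{key} applies and
$$
\|f-f_r\|_{W^{k,p}(U_\ell)}+\|f-f_r\|_{L^\infty(U_\ell)}<\nu .
$$
Take a Whitney decomposition of $\Omega$ into closed dyadic cubes, and divide each of them into finitely many dyadic cubes of diameter less than $r$. The resulting family is infinite and locally finite in $\Omega$. Call a cube of this family good if it meets $K$. There are only finitely many good cubes; let $\{Q_i\}_{i=1}^\infty$ be the remaining ones.

Then $\bigcup_iQ_i\subset\Omega\setminus K$ has measure less than $\nu$. The set $\Omega'$ is covered by the good cubes, and these lie in $U_r$. Hence $g=f_r$ has all the required properties.
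\end{proof}

\begin{proof}[Proof of Corollary~\ref{quadratic}]
In the construction above $\Omega'$ is the interior of the union $E$ of the good squares. As $g$ is a diffeomorphism with positive Jacobian near the compact set $E$, there is $c>0$ such that $J_g\geq c$ on $E$ and $|g(x)-g(y)|\geq c|x-y|$ for $x,y\in E$. After multiplying $g$ by a cutoff function equal to $1$ near $E$, we may assume that $g\in C_c^\infty(\er^2,\er^2)$.

For small $h=2^{-j}$ the set $E$ is a union of squares of the dyadic grid of side $h$. Cut every square of this grid along a diagonal. On each triangle let $A_h$ be the quadratic polynomial that agrees with $g$ at the vertices and at the midpoints of the sides. Each side carries three of these points, so $A_h$ is continuous on $\er^2$. The interpolation reproduces quadratic polynomials, and thus Taylor's formula and scaling give
$$
|A_h-g|\leq Ch^3,\quad|D(A_h-g)|\leq Ch^2\quad\text{and}\quad|D^2(A_h-g)|\leq Ch
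$$
on each triangle. In particular $A_h-g$ is $Ch^2$-Lipschitz on $\er^2$. So for small $h$ the map $A_h$ is injective on $E$ and its Jacobian is at least $c/2$ there. The sides contained in $E$ have total length at most $C/h$, and \eqref{jump} yields $\|A_h-g\|_{WBV(\Omega')}\leq Ch$. Since $\|f-g\|_{W^{2,1}(\Omega')}<\nu$, we can take $A=A_h$ with $h$ small.
\end{proof}

\end{document}
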